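# Short Detours, Many Faults: Approximating Fault-Tolerant Spanners of Small Stretch

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of finding a $k$-spanner with the fewest edges that tolerates $f$ vertex or edge faults, where $f$ is part of the input. Without faults, stretch 3 and stretch 4 admit $\tilde O(n^{1/3})$-approximations. With faults, the known LP-based algorithms either have a ratio that grows with $f$, or give only a bicriteria guarantee, as in the work of Dinitz and Zhang [SODA '16].

We give true approximations whose ratio is bounded independently of $f$. For stretch 3 in undirected graphs we obtain $\tilde O(n^{1/3})$ for every $f$, matching the fault-free ratio. In directed graphs we obtain $\tilde O(\sqrt n)$ for every $f$, for stretch at most 4 under vertex faults and stretch 3 under edge faults. These stretch bounds cannot be raised: at every larger constant stretch, the directed problem is NP-hard to approximate within $n^{1-\varepsilon}$.

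The main tool is a multi-scale rounding under which a fractional collection of two-edge paths is missed with exponentially small probability. We combine it with disjoint connections to sampled centers, which cost a constant number of edges per vertex and center regardless of $f$.

## 1 Introduction

A $k$-spanner of a graph $G$ is a subgraph in which every distance grows by a factor of at most $k$ [PS89]. Fault-tolerant spanners, introduced for general graphs by Chechik, Langberg, Peleg and Roditty [CLPR10], keep this guarantee after a bounded number of failures. All graphs in this paper are simple and have unit edge lengths. They may be directed or undirected.

**Definition 1.1 (Fault-Tolerant Spanners).** A subgraph $H\subseteq G$ is an *$f$-VFT $k$-spanner* if for every set $F$ of at most $f$ vertices and all $u,v\notin F$,
$$\operatorname{dist}_{H-F}(u,v)\le k\cdot \operatorname{dist}_{G-F}(u,v).$$
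An *$f$-EFT $k$-spanner* is defined in the same way, with $F$ a set of at most $f$ edges.

Given $G$ and $f$, let $\mathrm{OPT}$ be the smallest number of edges in such a spanner. A *$\rho$-approximation* outputs a spanner that tolerates all $f$ faults and has at most $\rho\cdot\mathrm{OPT}$ edges.

### 1.1 On Approximating Spanners

Worst-case size bounds for fault-tolerant spanners are well developed. Every undirected $n$-vertex graph has an $f$-VFT or $f$-EFT $(2\kappa-1)$-spanner with $O(f^{1-1/\kappa}n^{1+1/\kappa})$ edges [BP19], and one can be found in polynomial time [BDR21]. Such bounds say little about a graph whose optimum is far below the worst case. For directed graphs no subquadratic bound exists at all. This motivates the approximation problem.

Without faults, Dinitz and Krauthgamer [DK11a] introduced a flow-based linear program and obtained an $\tilde O(n^{2/3})$-approximation for directed graphs. Berman, Bhattacharyya, Makarychev, Raskhodnikova and Yaroslavtsev [BBMRY13] improved this to $\tilde O(\sqrt n)$ for every stretch, and to $\tilde O(n^{1/3})$ for stretch 3. Dinitz and Zhang [DZ16] reached $\tilde O(n^{1/3})$ for stretch 4.

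### 1.2 The Dependence on the Number of Faults

For stretch 2, fault tolerance is free: there is an $O(\log n)$-approximation for every $f$ [DK11b]. For larger stretch, the algorithms of [DK11a] extend to faults, but their ratios grow with $f$. Dinitz and Zhang [DZ16] removed this dependence for $k\in\{3,4\}$ at the price of a bicriteria guarantee. This leaves the following question.

> *For which stretch values can the dependence on $f$ be removed without relaxing the fault tolerance?*

A degree argument gives ratio $O(n/f)$ in directed graphs and $O(\sqrt{n/f})$ in undirected graphs (Section 3). The difficulty therefore lies in the intermediate range, where $f$ is a small power of $n$.

### 1.3 Our Contribution

We answer the question for directed graphs at every constant stretch. For undirected stretch 3, we also recover the fault-free ratio. We start with the algorithms.

**Theorem 1.2.** There are randomized polynomial-time algorithms that, for directed or undirected graphs and every $f\ge1$, achieve the following approximation ratios with high probability:

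1. $O\big(\min\{(n^{1/3}+f)\log^2 n,\ n/f\}\big)$ for $f$-VFT and $f$-EFT 3-spanners.
2. $O\big(\min\{(fn)^{1/3}\log^2 n,\ n/f\}\big)$ for $f$-VFT 4-spanners.

For stretch 3, up to $n^{1/3}$ faults thus cost nothing beyond logarithmic factors. Taking the worst value of $f$ gives bounds in $n$ alone.

**Corollary 1.3.** The following ratios are achievable for every $f$.

| | Undirected | Directed |
|---|---|---|
| Stretch 3, vertex or edge faults | $O(n^{1/3}\log^2 n)$ | $O(\sqrt n\log^2 n)$ |
| Stretch 4, vertex faults | $O(n^{2/5}\log^2 n)$ | $O(\sqrt n\log^2 n)$ |

A short reduction from length-bounded cuts shows that, in directed graphs, these are exactly the stretch values above 2 for which such a result is possible.

**Theorem 1.4.** Fix $\varepsilon>0$. Fix $k\ge5$ for vertex faults, or $k\ge4$ for edge faults. When $f$ is part of the input, it is NP-hard to approximate the minimum $f$-fault-tolerant $k$-spanner of a directed graph within a factor of $n^{1-\varepsilon}$.

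**Discussion and Open Problems.** We do not reach the fault-free ratio $\tilde O(n^{1/3})$ in all cases. It remains open for stretch 4, and for directed stretch 3 when $n^{1/3}\ll f\ll n^{2/3}$. We have no lower bound showing that the exponents $2/5$ and $1/2$ are necessary. The instances of Theorem 1.4 are hard because their solutions are hard to verify, so the theorem does not rule out bicriteria algorithms for larger stretch.

### 1.4 Technical Highlights

We follow the usual division of demands into *thick* and *thin* [DK11a, BBMRY13]. A thick demand has many short detours and is served through a randomly sampled center. A thin demand is served by rounding the linear program. A direct fault-tolerant version loses powers of $f$ in both parts.

**From Repeated Trees to Private Connections.** To survive $f$ faults, a thick demand needs about $f$ centers. If every connection to a center must also survive $f$ faults, we pay for $f$ a second time. We pay only once. Each vertex takes a single connection to each center, and makes these connections disjoint *across different centers*. Then $f$ faults spoil only $O(f)$ of the centers. The remaining factor $f$ is absorbed by the degree lower bound on $\mathrm{OPT}$. Keeping disjoint paths to sampled centers is also the basis of Parter's construction of fault-tolerant spanners [Par22].

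**From Repetition to Concentration.** There are $n^{\Theta(f)}$ fault sets. Repeating a fault-free rounding often enough for a union bound costs a factor $f\log n$. We instead round at all scales simultaneously, with oversampling parameter $\alpha$. A flow of value $\Psi$ on two-edge paths is then missed with probability $e^{-\Omega(\alpha\Psi)}$. Applying this to the two halves of a detour gives an exponent quadratic in $\alpha$, which leads to the ratio $\tilde O((fn)^{1/3})$. The rounding extends the vertex-correlated sampling of [DK11a, DK11b].

**Paying Only for the Deficiency.** For stretch 3, we avoid the full union bound in the expensive case. After one round of sampling, a demand may still lack $r$ disjoint detours. We show that it then has flow $\Omega(r)$ that avoids all the detours already found. Completing the demand requires a union bound over only $n^{O(r)}$ sets.

## 2 Preliminaries

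### 2.1 Notation and Terminology

We assume $n\ge3$, and write $g=f+1$ and $\Lambda=\ln(n+1)$. In an undirected graph, edges can be traversed both ways, and both in-degree and out-degree mean degree.

Fix an edge $e=(u,v)$.

- A *route* for $e$ is a $u$–$v$ path in $G$ with at least 2 and at most $k$ edges.
- A *fault set* for $e$ is a set of at most $f$ vertices other than $u,v$, or a set of at most $f$ edges other than $e$, according to the fault model.
- Routes are *disjoint* if they share no inner vertex (for vertex faults) or no edge (for edge faults). Routes with no common inner vertex are disjoint in both senses.

The pair $(e,F)$ is *settled* by $H$ if $H-F$ contains a $u$–$v$ walk with at most $k$ edges. Replacing the edges of a shortest path one at a time shows that $H$ is a fault-tolerant $k$-spanner exactly when it settles all pairs. The number of pairs is at most
$$n^2(n^2+1)^f\le e^{2g\Lambda}.\tag{1}$$

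A *flow* is a nonnegative weighting of paths. Its *value* is the total weight. The *load* of a vertex or edge is the weight of the paths that use it.

Until Section 7, we consider only the three settings of Theorem 1.2: stretch 3 with either fault model, and stretch 4 with vertex faults.

### 2.2 The Linear Program

In these settings, Menger's theorem holds for routes; see [LNP78, MM10]. We include a proof.

**Lemma 2.1.** For every subgraph $H$ and edge $e=(u,v)$ of $G$, the maximum number of disjoint routes for $e$ in $H$ equals the minimum number of faults that destroy all of them. This number can be computed in polynomial time.

*Proof.* Consider vertex faults first. The inner vertex of each two-edge route belongs to every cut. Take all these routes and delete their inner vertices.

Among the remaining vertices other than $u,v$, let $A$ be the out-neighbors of $u$ and $C$ the in-neighbors of $v$. These sets are disjoint. Let $B$ consist of all other vertices if $k=4$, and let $B=\emptyset$ if $k=3$. Keep only the edges
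$$u\to A,\qquad A\to B,\qquad A\to C,\qquad B\to C,\qquad C\to v.$$
Every $u$–$v$ path in this network is a route. Conversely, every remaining route contains the vertices of such a path. The ordinary Menger theorem now applies.

For edge faults and $k=3$, make two copies $w',w''$ of each vertex $w\notin\{u,v\}$. Add unit-capacity arcs $u\to w'$, $w'\to z''$ and $z''\to v$ for the corresponding edges of $H$. Add an infinite-capacity arc $w'\to w''$ for each $w$.

The $u$–$v$ paths in this network correspond to routes. A minimum cut gives a set of edges, of at most its capacity, that meets all routes. An integral maximum flow gives the same number of routes. In an undirected graph this flow might use both $w'\to z''$ and $z'\to w''$. In that case, replace them by $w'\to w''$ and $z'\to z''$. The resulting routes are edge-disjoint. $\square$

In particular, we can test in polynomial time whether a subgraph is a valid spanner.

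We use the following polynomial-size version of the flow relaxation of [DK11a, DK11b]. It minimizes $\sum_e x_e$ over $x\in[0,1]^E$, subject to the existence, for each edge $e$, of a flow $\varphi_e$ on its routes such that:

- **(L1)** The value of $\varphi_e$ is at least $g(1-x_e)$.
- **(L2)** The load of every edge $e'$ is at most $x_{e'}$.
- **(L3)** For vertex faults, the load of every inner vertex is at most 1.

By Lemma 2.1, a valid spanner contains $g$ disjoint routes for each edge that it omits. Hence the optimum of this program is at most $\mathrm{OPT}$. We fix an optimal solution throughout.

Each fault destroys at most one unit of flow. Therefore:

**Observation 2.2.** If $x_e\le 1/(10g)$ and $F$ is a fault set for $e$, then the routes avoiding $F$ carry at least $g-|F|-0.1\ge0.9$ units of $\varphi_e$.

## 3 Warm-Up: Many Faults Are Easy

Call $(u,v)$ *forced* if the out-degree of $u$ or the in-degree of $v$ is at most $g$. Let $n^+$ and $n^-$ be the numbers of vertices whose out-degree and in-degree, respectively, exceed $g$.

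**Lemma 3.1.** Every valid spanner contains all forced edges, and $n^+,n^-\le 2\,\mathrm{OPT}/g$. Consequently, at most $2n\,\mathrm{OPT}/g$ edges are not forced.

*Proof.* Suppose that a valid spanner omits $(u,v)$. It must keep at least $g$ other edges leaving $u$. Otherwise, failing these edges or their other endpoints would separate $u$ from $v$. Similarly, it keeps at least $g$ other edges entering $v$.

This proves the first claim. It also shows that a vertex counted by $n^+$ keeps at least $g$ outgoing edges, and likewise for $n^-$. The factor 2 covers the undirected case. Finally, each edge that is not forced leaves one of the $n^+$ vertices. $\square$

Thus every valid spanner, including $G$ itself, is an $O(1+n/f)$-approximation. If $f\ge n$, all edges are forced, so we assume $f<n$.

For undirected graphs we use the following result of Bodwin, Dinitz and Robelle [BDR21]: an $f$-VFT or $f$-EFT 3-spanner of an $N$-vertex graph with $O(f^{1/2}N^{3/2})$ edges can be computed in polynomial time. Apply it to the subgraph induced by the $n^+$ vertices of degree above $g$, and add all forced edges. By Lemma 3.1, this gives:

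**Lemma 3.2.** In undirected graphs, the minimum fault-tolerant 3-spanner and 4-spanner have $O(\sqrt{n/f})$-approximations.

## 4 The Algorithm

### 4.1 Description of the Algorithm

The algorithm has two parameters, $\alpha$ and $W$. It also uses a constant, for which $K=10^4$ suffices. Its output $H$ is the union of the forced edges, one run of $\textsf{Centers}$, and three independent runs $R_1,R_2,R_3$ of $\textsf{Round}$.

**The Procedure $\textsf{Round}$.** Let $J=\lceil3\log_2n\rceil$. For every vertex $w$ and every scale $j\in\{0,\dots,J\}$, independently:

1. Activate $w$ at scale $j$ with probability $2^{-j}$.
2. If it is activated, let $w$ buy each incident edge $e$ independently with probability $\min\{1,2^j\alpha x_e\}$.

The two endpoints of an edge use separate coins. An edge with $x_e\ge1/\alpha$ is called *heavy*, and is always bought at scale 0. All other edges are *light*.

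**Lemma 4.1 (Two-Hop Lemma).** Let $\alpha\ge1$. Let $\psi$ be a flow of value $\Psi\ge2/n^2$, with edge loads at most $x$, on paths with one or two edges. Suppose that these paths all start at the same vertex, or all end at the same vertex. Then the probability that $\textsf{Round}$ buys no path in the support of $\psi$ is at most $e^{-\alpha\Psi/8}$.

**The Procedure $\textsf{Centers}$.** Sample a set $S$ of *centers* by taking each vertex independently with probability
$$p=\min\{1,\ Kg\Lambda/W\}.$$
Buy all edges incident to $S$.

Next, each vertex $u$ scans the centers $s\ne u$ in a fixed order. If $G$ has a path $u\to a\to s$ whose first edge has not yet been picked in this scan, then $u$ picks and buys that edge. We call this path the *private path* from $u$ to $s$. Each vertex also performs the symmetric scan for paths from the centers to itself.

Define the *middle* of a route to be the vertex reached after two edges. For a two-edge route, take its only inner vertex instead. The middle splits the route into a *left half* with at most 2 edges and a *right half* with at most $k-2$ edges.

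A pair $(e,F)$ is *thick* if the routes for $e$ that avoid $F$ have at least $W$ distinct middles. Otherwise it is *thin*.

**Lemma 4.2 (Thick Lemma).** With probability at least $1-n^{-10}$, $\textsf{Centers}$ settles every thick pair.

**Lemma 4.3 (Thin Lemma).** Suppose that $W\le n$, $\alpha\ge Kg\Lambda$ and $\alpha^2\ge K^2gW\Lambda^2/2$. With probability at least $1-n^{-10}$, $R_1\cup R_2$ settles every thin pair.

For stretch 3, the last condition can be weakened.

**Lemma 4.4 (Stretch-3 Lemma).** Let $k=3$, $W=\lceil n^{2/3}\rceil$ and $\alpha=K(n^{1/3}+g)\Lambda$. With probability at least $1-3n^{-10}$, $H$ settles every pair.

**Lemma 4.5 (Size Lemma).** $\mathbb E|E(H)|=O(\alpha\log n+n\Lambda/W)\cdot\mathrm{OPT}$.

We prove Lemmas 4.1–4.3 and 4.5 in Section 5, and Lemma 4.4 in Section 6.

### 4.2 Choice of Parameters

*Proof of Theorem 1.2.* The bound $O(n/f)$ holds for every valid output, by Lemma 3.1.

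For stretch 3, use the parameters of Lemma 4.4. By Lemma 4.5, the expected size is $O((n^{1/3}+f)\log^2n)\cdot\mathrm{OPT}$.

For stretch 4, if $g>\sqrt n$, then $n/f=O((fn)^{1/3})$ and we return $G$. Otherwise, set
$$W=\lceil n^{2/3}g^{-1/3}\rceil,\qquad \alpha=K(gn)^{1/3}\Lambda .$$
Since $(gn)^{1/3}\ge g$ and $W\le2n^{2/3}g^{-1/3}$, the conditions of Lemma 4.3 hold. Together with Lemma 4.2, it shows that $H$ is valid with high probability. The expected size is $O((fn)^{1/3}\log^2n)\cdot\mathrm{OPT}$.

In both cases, repeat the algorithm $O(\log n)$ times, test each output using Lemma 2.1, and return the smallest valid one, or $G$ if none is valid. Markov's inequality gives the stated size with high probability. $\square$

*Proof of Corollary 1.3.* In directed graphs, use the first term of each minimum when $f\le\sqrt n$, and the second otherwise. In undirected graphs, switch to Lemma 3.2 when $f>n^{1/3}$ for stretch 3, and when $f>n^{1/5}$ for stretch 4. $\square$

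## 5 Analysis

### 5.1 Two-Edge Paths

*Proof of Lemma 4.1.* By symmetry, assume that all paths start at $u$. The *owner* of a path is the vertex that follows $u$ on it. Let $\psi_w$ be the weight of the paths owned by $w$. Then $x_{(u,w)}\ge\psi_w$.

Owners with $\psi_w<n^{-3}$ account for less than $n^{-2}\le\Psi/2$ in total, and we ignore them. For any other owner $w$, let $j\ge0$ be the least integer with $2^j\alpha\psi_w\ge1$. Note that $j\le J$.

Suppose that $w$ is activated at scale $j$. It then buys $(u,w)$ with certainty. If this edge is itself a path in the support, we have succeeded. Otherwise, the paths owned by $w$ have distinct second edges. The probability that $w$ buys none of them is at most
$$\prod_{P\text{ owned by }w}\Big(1-\min\{1,2^j\alpha\psi(P)\}\Big)\le e^{-2^j\alpha\psi_w}.$$

There are two cases.

- If $j=0$, activation is certain, so $w$ fails with probability at most $e^{-\alpha\psi_w}$.
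- If $j\ge1$, activation has probability $2^{-j}>\alpha\psi_w/2$. Hence $w$ succeeds with probability at least $(1-e^{-1})\alpha\psi_w/2\ge\alpha\psi_w/4$.

In either case, $w$ fails with probability at most $e^{-\alpha\psi_w/4}$. We used only the coins of $w$, so different owners succeed independently. Multiplying over the owners proves the lemma. $\square$

### 5.2 Thick Pairs

We first record what the private paths guarantee.

**Claim 5.1.** Let $F$ be a set of at most $f$ faults, and let $u$ be a surviving vertex. Among the surviving centers $s\ne u$ with $\operatorname{dist}_{G-F}(u,s)\le2$, all but at most $2f$ are reached from $u$ within two edges that were bought by $\textsf{Centers}$ and survive $F$. The same holds for paths from the centers to $u$.

*Proof.* The private paths from $u$ have distinct inner vertices. Thus a vertex is the inner vertex of at most one of them, and an edge lies on at most two of them. It follows that at most $2f$ surviving centers have a private path damaged by $F$.

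Let $s$ be any other center as in the claim. If $G-F$ contains $(u,s)$, this edge was bought. If $s$ has a private path, that path was bought and survives. In the remaining case, $G-F$ contains a path $u\to a\to s$ and $s$ has no private path. Then $(u,a)$ had already been picked when $u$ scanned $s$. The edge $(a,s)$ is incident to a center, so it was bought as well. $\square$

*Proof of Lemma 4.2.* If $p=1$, all edges are bought. Otherwise, fix a thick pair $(e,F)$ with $e=(u,v)$. The expected number of centers among its middles is at least $Kg\Lambda$. By the Chernoff bound, there are at least $Kg\Lambda/2>4f$ of them, except with probability $e^{-Kg\Lambda/8}$. By (1), this holds for all thick pairs with the required probability.

By Claim 5.1, at most $2f$ of these centers lack a surviving bought path from $u$ with at most two edges. If $k=4$, at most $2f$ lack such a path to $v$. If $k=3$, each right half is a single edge incident to the center, and was bought. Some center therefore has both connections, and joining them settles $(e,F)$. $\square$

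### 5.3 Thin Pairs

*Proof of Lemma 4.3.* Fix a thin pair $(e,F)$. We may assume that $e$ is light, since otherwise it is bought. Restrict $\varphi_e$ to the routes that avoid $F$. By Observation 2.2, the remaining value is at least $0.9$.

The *mass* of a vertex is the weight of the routes whose middle it is. Delete the routes whose middle has mass less than $1/(4W)$. There are fewer than $W$ middles, so the remaining value is at least $0.65$.

Call a middle *reached* if $R_1$ contains the left half of a remaining route with that middle. Set
$$\theta=\min\Big\{\frac14,\ \frac{\alpha}{160W\Lambda}\Big\}.$$

**The Left Halves.** We show that the reached middles have total mass at least $\theta$, except with probability $e^{-\alpha/40}$.

A set $T$ of middles with mass less than $\theta$ has size less than $4W\theta\le\alpha/(40\Lambda)$. There are at most
$$(n+1)^{\alpha/(40\Lambda)}=e^{\alpha/40}$$
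such sets.

Fix one. The routes whose middle lies outside $T$ have weight at least $0.4$. Their left halves form a flow to which Lemma 4.1 applies. Hence no middle outside $T$ is reached with probability at most $e^{-\alpha/20}$. A union bound over $T$ proves the assertion.

**The Right Halves.** Fix an outcome of $R_1$ in which the reached middles have mass at least $\theta$. The right halves of their routes form a flow into $v$ of value at least $\theta\ge2/n^2$. By Lemma 4.1, the independent run $R_2$ contains one of these right halves, except with probability $e^{-\alpha\theta/8}$.

Joining this right half to a bought left half with the same middle gives a walk that avoids $F$ and has at most $2+(k-2)=k$ edges.

Finally, the assumptions give
$$\frac{\alpha}{40}\ge250g\Lambda,\qquad \frac{\alpha\theta}{8}=\min\Big\{\frac{\alpha}{32},\ \frac{\alpha^2}{1280W\Lambda}\Big\}\ge250g\Lambda.$$
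The pair is therefore unsettled with probability at most $2e^{-250g\Lambda}$. The lemma follows from (1). $\square$

### 5.4 Size

*Proof of Lemma 4.5.* There are at most $\mathrm{OPT}$ forced edges.

In one run of $\textsf{Round}$, a given endpoint buys $e$ at a given scale with probability at most $\alpha x_e$. The expected size of a run is thus at most $2(J+1)\alpha\cdot\mathrm{OPT}$.

For $\textsf{Centers}$, it suffices to count edges that are not forced. Each is incident to a center with probability at most $2p$. By Lemma 3.1, these edges contribute at most $4pn\,\mathrm{OPT}/g$ in expectation.

Each scan picks at most $|S|$ edges, and only $n^++n^-$ of the scans can pick an edge that is not forced. The scans therefore contribute at most another $4pn\,\mathrm{OPT}/g$. Since $p\le Kg\Lambda/W$, the total is as claimed. $\square$

## 6 The Case of Stretch 3

We now prove Lemma 4.4. Note that $\alpha\ge Kg\Lambda$.

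Fix a light edge $e=(u,v)$. Suppose that $e$ has $W+f$ routes with no common inner vertex. Every fault set leaves at least $W$ of them, so all pairs $(e,F)$ are thick and Lemma 4.2 settles them.

Otherwise, the inner vertices of a maximal family of such routes form a set $X$ that meets every route, with
$$|X|\le2(W+f)\le4(n^{1/3}+g)^2.\tag{2}$$
We show that, with high probability, $R_1\cup R_2\cup R_3$ contains either $e$ or $g$ disjoint routes for $e$.

### 6.1 Routes with a Heavy End

Call a route *anchored* if its first or last edge is heavy, and *loose* otherwise.

**Claim 6.1.** With probability at least $1-n^{-10}$, the following holds for every pair $(e,F)$. If the anchored routes avoiding $F$ carry at least $0.2$ units of $\varphi_e$, then $R_1$ contains a route for $e$ that avoids $F$.

*Proof.* By symmetry, suppose that at least $0.1$ units lie on routes whose first edge is heavy. These first edges all belong to $R_1$. Removing them leaves a flow into $v$ on paths with one or two edges. By Lemma 4.1, $R_1$ contains one of these paths, except with probability $e^{-\alpha/80}\le e^{-125g\Lambda}$. Apply (1). $\square$

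Fix an outcome of $R_1$ that satisfies the claim, and assume $e\notin R_1$. Let $M$ be a maximum family of disjoint routes for $e$ in $R_1$. We are done if $|M|\ge g$, so let
$$r=g-|M|\ge1.$$

**Claim 6.2.** At least $r/2$ units of $\varphi_e$ lie on loose routes that contain no inner vertex of a route in $M$.

*Proof.* By Lemma 2.1, some fault set $F_0$ of size $|M|$ destroys all routes in $R_1$. By Observation 2.2, the routes avoiding $F_0$ carry at least $r-0.1$ units. By Claim 6.1, the anchored ones among them carry less than $0.2$. Hence the loose routes carry at least $r-0.3$ units.

Since $k=3$, a loose route through an inner vertex $w$ uses $(u,w)$ as a light first edge or $(w,v)$ as a light last edge. By (L2),
$$\text{the loose routes through }w\text{ carry at most }2/\alpha\text{ units.}\tag{3}$$
The routes of $M$ have at most $2f$ inner vertices. Deleting the loose routes through them loses at most $4f/\alpha\le0.1$ units. This leaves at least $r-0.4\ge r/2$. $\square$

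### 6.2 Completing the Family

Let $\psi$ be the flow given by Claim 6.2. It depends on $R_1$, but not on $R_2$ or $R_3$.

**Claim 6.3.** Fix a set $Y$ of at most $2r$ vertices other than $u,v$. Except with probability $2e^{-125r\Lambda}$, the union $R_2\cup R_3$ contains a route in the support of $\psi$ that avoids $Y$.

*Proof.* By (3), deleting the routes that meet $Y$ loses at most $4r/\alpha\le r/10$ units, so at least $0.4r$ remain. Every route has its first or last inner vertex in $X$. By symmetry, assume that routes whose first inner vertex lies in $X$ carry at least $0.2r$.

For $w\in X$, let $\psi_w$ be the weight of these routes that start with $(u,w)$. The routes are loose, so $\psi_w<1/\alpha$. Let
$$X'=\Big\{w\in X:\ \psi_w\ge \frac{r}{10|X|}\Big\}.$$
Then $\sum_{w\in X'}\psi_w\ge0.1r$.

In $R_2$, each $w\in X'$ buys $(u,w)$ at scale 0 with probability at least $\alpha\psi_w$, independently of the others. By the Chernoff bound, at least $\alpha r/20$ vertices of $X'$ do so, except with probability
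$$e^{-\alpha r/80}\le e^{-125r\Lambda}.$$

Fix such an outcome. The routes whose first edge has been bought have total weight at least
$$\frac{\alpha r}{20}\cdot\frac{r}{10|X|}=\frac{\alpha r^2}{200|X|}\ge\frac2{n^2}.$$
Remove their first edges and apply Lemma 4.1 to $R_3$. Using (2), the probability that none of these routes is completed is at most
$$\exp\Big(-\frac{\alpha^2r^2}{1600|X|}\Big)\le\exp\Big(-\frac{K^2\Lambda^2r^2}{6400}\Big)\le e^{-125r\Lambda}.\qquad\square$$

*Proof of Lemma 4.4.* There are at most $e^{2r\Lambda}$ choices of $Y$. Thus the conclusion of Claim 6.3 holds for all of them, except with probability $2e^{-123r\Lambda}$.

When it does, choose $r$ routes one after another, each time taking $Y$ to be the inner vertices of those already chosen. The chosen routes share no inner vertex with each other or with the routes of $M$. Together with $M$, they give $g$ disjoint routes for $e$ in $H$. These settle every pair $(e,F)$.

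A union bound over the edges $e$, together with Lemma 4.2 and Claim 6.1, completes the proof. $\square$

## 7 Larger Stretch

We use the following theorem of Baier et al. [BEH+10]. Given a simple directed graph $D$, vertices $s,t$ and an integer $f$, it is NP-hard to decide whether at most $f$ deletions can destroy all $s$–$t$ paths with at most $k$ edges. This holds for every fixed $k\ge5$ when vertices other than $s,t$ are deleted, and for every fixed $k\ge4$ when edges are deleted.

*Proof of Theorem 1.4.* Let $D$ have $d$ vertices. Remove the edges entering $s$ and the edges leaving $t$. We may assume that $(s,t)$ is not an edge: for vertex deletions its presence makes the instance trivial, and for edge deletions we remove it and decrease $f$ by one.

Let $N=d^{\lceil2/\varepsilon\rceil}$. Form $G$ by replacing $s$ with $N$ copies $s_1,\dots,s_N$ and $t$ with $N$ copies $t_1,\dots,t_N$. Each copy inherits the edges of the original vertex. Finally, add all $N^2$ edges $(s_i,t_j)$. The graph has $n\le3N$ vertices.

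No copy of $s$ or $t$ can be an inner vertex of a path. The routes for $(s_i,t_j)$ therefore correspond exactly to the $s$–$t$ paths of $D$ with at most $k$ edges.

- If at most $f$ deletions can destroy these paths, every valid spanner contains every edge $(s_i,t_j)$. Hence $\mathrm{OPT}\ge N^2$.
- Otherwise, removing all edges $(s_i,t_j)$ leaves a valid spanner. Hence $\mathrm{OPT}\le d^2+2Nd\le3Nd$.

The ratio between the two bounds is at least
$$\frac{N}{3d}\ge \frac{N^{1-\varepsilon/2}}{3},$$
which exceeds $n^{1-\varepsilon}$ for large $d$. An $n^{1-\varepsilon}$-approximation would therefore distinguish the two cases. $\square$
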